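\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\title{The Configuration-LP of Bin Packing with Any Matroid\\ can be Rounded within $\tilde O(\OPT^{2/3})$ Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bin Packing when the contents of every bin must be independent in an arbitrary matroid, given by an oracle. For partition matroids, Doron-Arad, Kulik and Shachnai obtained an additive error of $O(\OPT/(\ln\ln\OPT)^{1/17})$. They left open both general matroids and errors of the form $\OPT^{1-\Omega(1)}$.

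Our main result is a randomized polynomial-time algorithm that, for every matroid, rounds a configuration-LP solution of value $m$ to a packing in $m+O(m^{2/3}\log^3 m)$ bins. Together with known algorithms for solving the LP, it gives additive error $O(\OPT\log\log\OPT/\log\OPT)$ for every matroid, and $\tilde O(\OPT^{2/3})$ for laminar matroids. The first bound is optimal up to the power of the logarithm: polynomially many oracle queries cannot achieve error $o(\OPT/\log^2\OPT)$. We also prove that the additive integrality gap is polylogarithmic, for every matroid, when a bin can hold only polylogarithmically many items.
\end{abstract}

\section{Introduction}

In \emph{bin packing (BP)}, items of given sizes are to be placed in as few unit-size bins as possible. In this paper each bin must also be an independent set of a matroid. The problem generalizes both BP and matroid partitioning.

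Formally, an instance of \emph{bin packing with a matroid (BPM)} is a triple $(I,s,M)$. Here $I$ is a set of $n\ge1$ items, $s:I\to(0,1]$ gives their rational sizes, and $M$ is a loopless matroid on $I$, accessed through an independence oracle. A \emph{configuration} is an independent set $C$ with $s(C)\le1$, and a \emph{packing} is a partition of $I$ into configurations. Let $\OPT$ be the least number of bins in a packing. The \emph{configuration-LP} has a variable for each configuration:
\begin{equation}\label{eq:LP}
\LP=\min\Big\{\sum_C x_C ~:~ \sum_{C\ni e}x_C\ge1\ \ \forall e\in I,\quad x\ge0\Big\}.
\end{equation}

For partition matroids, Doron-Arad, Kulik and Shachnai~\cite{DKS22} find in polynomial time a packing in $\OPT+O(\OPT/(\ln\ln\OPT)^{1/17})$ bins. Their rounding of~\eqref{eq:LP} works group by group, and it pays an additive term exponential in $1/\eps$ for relative error $\eps$. They ask about an error polynomially smaller than $\OPT$, and they point out that their method does not readily extend to other matroids. Our main result removes both limitations from the rounding.

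\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given a BPM instance and a solution of~\eqref{eq:LP} of value $m$ listed by its support, returns in expected polynomial time a packing in $m+O(m^{2/3}\log^3(2m))$ bins. In particular, for every matroid,
\[\OPT\le\LP+O\big(\LP^{2/3}\log^3(2\LP)\big).\]
\end{theorem}

Thus an additive term $\tilde O(\eps^{-2})$ suffices for relative error $\eps$. The bound depends neither on the number of items nor on the rank. Solving the LP by known methods gives the following.

\begin{theorem}\label{thm:alg}
For every BPM instance, a packing in
\[\OPT+O\Big(\frac{\OPT\log\log\OPT}{\log\OPT}\Big)\]
bins can be found in expected polynomial time. For explicitly given laminar matroids, which include partition matroids, the bound improves to $\OPT+O(\OPT^{2/3}\log^3(2\OPT))$.
\end{theorem}

The difference between the two bounds is unavoidable, although the integrality gap is always small.

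\begin{theorem}\label{thm:lower}
No randomized algorithm with polynomially many independence queries returns, on every BPM instance and with probability at least $2/3$, a packing in $\OPT+o(\OPT/\log^2\OPT)$ bins.
\end{theorem}

Hence the best polynomial-time additive error for arbitrary matroids is $\OPT/(\log\OPT)^{\Theta(1)}$. We do not determine the exponent, which lies between $1$ and $2$.

Ideally, the integrality gap would be polylogarithmic for every matroid, as it is for BP. We prove this only when bins hold few items.

\begin{theorem}\label{thm:few}
If every configuration of a BPM instance has at most $d$ items, then $\OPT\le\LP+O\big(d\log(2d)\log^3(2d\cdot\LP)\big)$.
\end{theorem}

\subsection{Techniques}

Classic rounding for BP lets an item take the place of any larger item. In a matroid, whether this is allowed depends on the rest of the bin. We therefore make no attempt to group the items. Each bin samples its larger items from the LP solution. An item drawn several times is kept by one bin and leaves a \emph{hole} in the others. We show that the remaining items can still be covered fractionally, using the holes, the space set aside for small items, and a small reserve. After $O(\log m)$ repetitions no holes are left.

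Fractional coverability is proved through the dual. It suffices to test \emph{closed} weight functions. In these, an item is at least as heavy as the lightest member of any set of smaller items that spans it, and nearly so for any large independent set of smaller items. A few greedy bases describe such a function approximately, so one sample is good for all of them. A second ingredient bounds how much the sampled items obstruct the small ones, with no dependence on $n$. The small items are then rounded by cutting alternating paths, until the fractional ones have low rank, and sampling finishes the packing.

Several ideas come from earlier work. Items serving as placeholders, and eviction to make room for small items, are used in~\cite{DKS22}. Uniform convergence over dual solutions is familiar from stochastic bin packing~\cite{RT89}. Our truncated greedy bases resemble the representative sets of~\cite{DKS23a}. We use a form of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT95}. Section~\ref{sec:cut} builds on the refinement of matroids along tight sets~\cite{LOSZ20} and on breaking alternating paths~\cite{CVZ11}. Theorem~\ref{thm:few} analyzes iterative randomized rounding, which was used for vector packing in~\cite{KMS23}. Theorem~\ref{thm:lower} adapts the hidden-basis paving matroids of~\cite{DKS24}.

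\subsection{Prior Work}

For BP, Karmarkar and Karp~\cite{KK82} achieved additive error $O(\log^2\OPT)$, and Hoberg and Rothvoss~\cite{HR17} achieved $O(\log\OPT)$. The additive integrality gap was recently shown to be unbounded~\cite{OAI26,DA26}.

For uniform matroids, Epstein and Levin~\cite{EL10} gave an asymptotic fully polynomial-time approximation scheme. Eisenbrand et al.~\cite{EKRS11} bounded the gap by $O(\log d\log n)$ when the uniform matroid has rank $d$. The closest work to ours is~\cite{DKS22}, on partition matroids. For a general matroid whose ground set is a disjoint union of bases, B\'erczi et al.~\cite{BLRT26} balance the sizes of the bases to within one item. This is effective for bin packing when all items are small.

The pricing problem of~\eqref{eq:LP} asks for a configuration of maximum weight, and is known as \emph{budgeted matroid independent set}. It has a $(1-\eps)$-approximation whose running time is $(1/\eps)^{O(1/\eps)}$ times a polynomial in the input size~\cite{DSS26}; see also~\cite{DKS23a}. It has an FPTAS for laminar matroids~\cite{DKS23b}, but none for general matroids~\cite{DKS24}.

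\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} states the main lemmas and derives Theorems~\ref{thm:main} and~\ref{thm:alg}. Sections~\ref{sec:split}--\ref{sec:cut} present algorithms \textsf{Split}, \textsf{Commit} and \textsf{Cut}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:discussion} discusses what remains. The analysis of sampling is in Appendix~\ref{app:sample}, and Theorem~\ref{thm:few} is proved in Appendix~\ref{app:few}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. We number the items so that $s(1)\le\dots\le s(n)$. For vectors $w,y$ and a set $U$, write $w(y)=\sum_e w(e)y(e)$ and $w(U)=w(\one_U)$.

Let $r$ be the rank function of $M$, and put
\[r(U\mid A)=r(U\cup A)-r(A),\qquad \kappa(U,A)=r(U)-r(U\mid A)=r(A)-r(A\mid U).\]
The quantity $\kappa(U,A)$ is nondecreasing in $U$, depends on $U$ only through $\spn(U)$, and is at most $\min\{r(U),|A|\}$. In the contraction $M/A$ we keep the items of $A$ as loops.

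For a matroid $M'$, let $P(M')$ be the convex hull of its independent sets. We use the following standard facts~\cite{Sch03}, together with the matroid intersection theorem and the ellipsoid method~\cite{GLS88}.
\begin{enumerate}
\item[(F1)] $P(M)=\{y\ge0: y(U)\le r(U)\ \forall U\}$. The unions of $q$ independent sets form a matroid $M^{(q)}$, whose polytope is $qP(M)\cap[0,1]^I$.
\item[(F2)] For $v\ge0$, the maximum $v$-weight of an independent set is $\int_0^\infty r(\{e:v(e)>t\})\,dt$.
\item[(F3)] Adjacent vertices of $P(M')$ differ by adding, removing or exchanging one item.
\item[(F4)] For $y\in P(M')$, one can compute a chain $\emptyset=U_0\subset\dots\subset U_p$ of sets with tight rank constraints, whose incidence vectors span those of all tight sets. The product of $P(M'/U_p)$ and the base polytopes of the minors $(M'|U_i)/U_{i-1}$ contains $y$ and is contained in $P(M')$.
\end{enumerate}

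\begin{lemma}\label{lem:edge}
A point $y\in P(M')$ with $s(y)\le c$ can be written in polynomial time as a convex combination of independent sets, each of which has size at most $c$ after removing at most one item.
\end{lemma}
\begin{proof}
Decompose $y$ into vertices of $P(M')\cap\{s\le c\}$. Each is a vertex of $P(M')$, or lies on an edge of $P(M')$ with an endpoint of size at most $c$. Apply (F3).
\end{proof}

We measure the items that are set aside using
\[\cT=\{z\in P(M):s(z)\le1\},\qquad \|w\|=\max_{z\in\cT}w(z)\quad(w\ge0).\]
The polytope $\cT$ is closed downwards and contains every configuration. We can optimize over it in polynomial time. A solution of~\eqref{eq:LP} of value $m$ shows that $\one_I\in m\cT$.

\begin{lemma}\label{lem:cheap}
If $\one_Z\in q\cT$, then $Z$ can be packed in polynomial time in at most $3q+1$ bins.
\end{lemma}
\begin{proof}
By (F1), partition $Z$ into $\lceil q\rceil$ independent sets. Next-Fit packs each such set $J$ in at most $2s(J)+1$ bins, and $s(Z)\le q$.
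\end{proof}

\section{The Rounding Algorithm}\label{sec:overview}

Fix a solution $x$ of~\eqref{eq:LP} of value $m$. By Lemma~\ref{lem:cheap}, we may assume that $m$ exceeds a sufficiently large constant. Let $k$ be the power of two in $(m^{1/3}/2,m^{1/3}]$, and set
\[T=\lceil\log(3km)\rceil+1,\qquad j_0=2T+1\le k/2,\qquad N=\Big\lceil\frac{m}{1-j_0/k}\Big\rceil .\]
Then $m\le N\le3m$ and $N=m+O(m^{2/3}\log m)$. The algorithm fills $N$ bins and packs the rest by Lemma~\ref{lem:cheap}.

\begin{definition}
For an integer $j\ge0$, a \emph{$j$-pattern} is a triple $(A,\tau,Y)$ such that $A$ and $Y$ are disjoint, $A\cup Y$ is independent, $0\le\tau\le1/k$, all items of $Y$ have size at most $\tau$, and
\[s(Y)\le c_j(A,\tau):=\min\{1-s(A),\,3k\tau\}-j\tau .\]
We call $A$ the \emph{core} and $\tau$ the \emph{threshold}.
\end{definition}

Thus $A\cup Y$ is a configuration with room for $j$ more items of size $\tau$. Removing items preserves a $j$-pattern. So does replacing items by items that are no larger, provided that the set stays independent.

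\begin{definition}
A \emph{plan of level $j$ and cost $q$}, for an integer $q\ge1$, consists of
\begin{itemize}
\item pairwise disjoint sets $S,K_1,\dots,K_N\subseteq I$;
\item for each bin $b\in[N]$, a listed distribution over $j$-patterns $(A_b,\tau_b,Y_b)$ with $K_b\subseteq A_b$, such that $H_b:=A_b\setminus K_b$ and $Y_b$ are subsets of $S$;
\item a \emph{reserve} $z\in q\cT$ with $z+\sum_b\E[\one_{H_b\cup Y_b}]=\one_S$.
\end{itemize}
The plan \emph{covers} $S\cup\bigcup_bK_b$, and its \emph{open mass} is $\sum_b\E|H_b|$. It is \emph{small-core} if all its cores have at most $k$ items. It is \emph{low-rank} if $r(S)\le k$ and all its thresholds are zero.
\end{definition}

The items of $K_b$ are committed to bin $b$, and those of $S$ are undecided. In both kinds of plan $|H_b|\le k$, so the open mass is at most $kN$.

To construct a plan, it is enough to obtain $z+\sum_b\E[\one_{H_b\cup Y_b}]\ge\one_S$. Indeed, for each overcovered item we can lower $z$ and then remove the item from patterns, splitting the probability of at most one pattern in two. We call this \emph{trimming}.

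The algorithm has three components. The first turns $x$ into a plan.

\begin{lemma}\label{lem:split}
Algorithm \textsf{Split} returns in polynomial time a small-core plan of level $j_0$ and cost $1$ that covers $I$.
\end{lemma}

The second halves the open mass.

\begin{lemma}\label{lem:commit}
There is an integer $D=O(\sqrt{kN}\log^2N)$ with the following property. Given a small-core or low-rank plan of level $j\ge2$, cost $q$ and open mass $h$, algorithm \textsf{Commit} returns in expected polynomial time a plan of the same kind that covers the same items. The new plan has level $j-2$, cost $q+D$ and open mass at most $\lfloor h/2\rfloor$, and all patterns of a given bin have the same threshold.
\end{lemma}

The third rounds the small items, except for a set of low rank.

\begin{lemma}\label{lem:cut}
Suppose a plan covers $I$ and has level at least $1$, cost $q$, open mass $0$ and one threshold per bin. Algorithm \textsf{Cut} returns in polynomial time a set $Z$ with $\one_Z\in\big(q+O(N\log^2k/k)\big)\cT$, and a low-rank plan of level $j_0$ and cost $q$ that covers $I\setminus Z$.
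\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run \textsf{Split}, and then run \textsf{Commit} $T$ times. Since $kN<2^T$, the result has open mass $0$ and level $1$. Run \textsf{Cut}, and then run \textsf{Commit} $T$ more times.

The final plan has open mass $0$ and zero thresholds. Hence all sets $H_b$ and $Y_b$ are empty, and $\one_S=z\in(1+2TD)\cT$. Output the configurations $K_1,\dots,K_N$, and pack $S$ and $Z$ by Lemma~\ref{lem:cheap}. The number of bins is at most
\[N+O(TD+N\log^2k/k)=m+O(m^{2/3}\log^3m).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Polynomially many calls to a $(1-\eps)$-approximation for the pricing problem give a solution of~\eqref{eq:LP} of value $(1+O(\eps))\LP$. This is the standard approximate separation argument~\cite{KK82}. It is written out in~\cite[Lemma~3.1]{DKS22}, where the matroid is used only through the pricing algorithm.

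For a general matroid, use~\cite{DSS26} with $\eps=\log\log n/\log n$. Then $(1/\eps)^{O(1/\eps)}=n^{O(1)}$. Since $\OPT\le n$, we also have $\eps=O(\log\log\OPT/\log\OPT)$. For a laminar matroid, use~\cite{DKS23b} with $\eps=1/n$. In both cases, apply Theorem~\ref{thm:main}.
\end{proof}

\section{Algorithm \textsf{Split}}\label{sec:split}

Divide each configuration $C\in\supp(x)$ into $k$ parts. To do so, start with empty parts, scan $C$ from the largest item to the smallest, and put each item in a part of least current size. Let $\tau$ be the least size of a part at the end.

Every bin uses the same distribution. Choose $C$ with probability $x_C/m$, and remove $j_0$ cyclically consecutive parts, starting at a uniformly random part. Among the remaining items, let $A$ consist of those larger than $\tau$, and let $Y$ consist of the others. Set $S=I$, $K_b=\emptyset$ and $z=0$, and trim.

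\begin{proof}[Proof of Lemma~\ref{lem:split}]
We have $k\tau\le s(C)\le1$. Each item is put in a part whose size at that moment is at most $\tau$. Items larger than $\tau$ come first, so each is alone in its part. This gives $|A|\le k$.

Every other part has size at most $2\tau$, so $s(Y)\le2k\tau\le(3k-j_0)\tau$. The removed parts have total size at least $j_0\tau$, so $s(Y)\le1-s(A)-j_0\tau$. Thus $(A,\tau,Y)$ is a $j_0$-pattern. Each item is covered at least $(N/m)(1-j_0/k)\ge1$ times in expectation.
\end{proof}

\section{Algorithm \textsf{Commit}}\label{sec:commit}

\subsection{Closed Weights}

This subsection applies to any $S\subseteq I$ and any integer $k\ge1$. For an item $e$ and a nonempty independent set $J$, define
\[\pen(e,J)=\begin{cases}0& e\in\spn(J),\\ 4/|J| & e\notin\spn(J)\text{ and }|J|\ge2k,\\ \infty&\text{otherwise.}\end{cases}\]

\begin{definition}
A function $u:S\to[0,1]$ is \emph{closed} if $u(C)\le1$ for every configuration $C\subseteq S$, and
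\begin{equation}\label{eq:closed}
u(e)\ge\min_{f\in J}u(f)-\pen(e,J)
\end{equation}
for every $e\in S$ and every nonempty independent $J\subseteq\{f\in S:f\le e\}$.
\end{definition}

The \emph{closure} $u$ of $w:S\to\mathbb R_{\ge0}$ is defined in increasing order of the items. Let $u(e)$ be the maximum of $w(e)$ and the right-hand sides of~\eqref{eq:closed} over all nonempty independent $J\subseteq\{f\in S:f<e\}$. The closure is computable in polynomial time, since for each value $t$ it suffices to try one basis of $\{f\in S:f<e,\ u(f)\ge t\}$.

The next lemma shows that any weight gained by closure can be realized by exchanging items for smaller ones.

\begin{lemma}\label{lem:replace}
Let $w:S\to\mathbb R_{\ge0}$ satisfy $w(C)\le1$ for every configuration $C\subseteq S$, and let $u$ be its closure.
\begin{enumerate}
\item Let $K\subseteq I$ and $B\subseteq S$ be disjoint, with $K\cup B$ independent and $u(B)\le2$. Suppose that $|K|\le k$ or $r(S)\le k$. In polynomial time one can find $B'\subseteq\supp(w)\setminus K$ and an injection $\pi:B'\to B$ such that $K\cup B'$ is independent, $w(B')\ge u(B)$, and $s(f)\le s(\pi(f))$ for all $f\in B'$.
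\item The function $u$ is closed, $u\ge w$, and $\|u\|\le\|w\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, we maintain a set $B'\subseteq S\setminus K$ with $K\cup B'$ independent, an injection $\pi$, and values $0\le a(e)\le u(e)$ on $B'$ whose sum is $u(B)$. Initially $B'=B$, $\pi$ is the identity, and $a=u$.

Suppose that $a(e)>w(e)$ for some $e\in B'$. Then $u(e)=\min_Ju-\pen(e,J)$ for an independent set $J\subseteq S$ of items preceding $e$. We choose $f\in J$ to replace $e$, and possibly one more item $g$ to remove.
\begin{itemize}
\item If $e\in\spn(J)$, some $f\in J$ lies outside $\spn(K\cup B'-e)$, because $e$ does. No item $g$ is needed.
\item Otherwise $|J|\ge2k$. Then $r(S)>k$, so $|K|\le k$. Let $Q$ consist of $K$ and the items of $B'-e$ of value greater than $4/|J|$. The values sum to at most $2$, so $|Q|<k+|J|/2\le|J|$. Choose $f\in J\setminus\spn(Q)$. If $f\in B'$, let $g=f$. If $f\notin B'$ and $K\cup B'-e+f$ is dependent, let $g$ be an item of its unique circuit outside $Q+f$. In both cases $g\in B'-e$ and $a(g)\le4/|J|$. In the remaining case no $g$ is needed.
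\end{itemize}
Remove $e$, and $g$ if it is defined. Insert $f$, giving it the image $\pi(e)$ and the sum of the removed values. This sum is at most $u(e)+\pen(e,J)\le u(f)$, so the invariants hold.

Each step decreases the sum of the indices in $B'$. After at most $n^2$ steps we therefore have $a\le w$ on $B'$. Dropping the items with $w=0$ proves the first part.

For the second part, $w\le u\le1$ and~\eqref{eq:closed} follow from the definition. If a configuration had $u$-weight above $1$, it would have a subset $B$ with $1<u(B)\le2$. The first part with $K=\emptyset$ would then give a configuration of $w$-weight above $1$. Hence $u$ is closed.

Finally, let $z\in\cT$ be supported on $S$. By Lemma~\ref{lem:edge}, $z$ is a convex combination of independent sets of $u$-weight at most $2$. Apply the first part to each of them. Sizes do not increase, so the same combination of the new sets is a point $z'\in\cT$, and $w(z')\ge u(z)$.
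\end{proof}

Closed functions have short approximate descriptions. The following lemma is proved in Appendix~\ref{app:sample}.

\begin{lemma}\label{lem:net}
For $L\subseteq S$ and $\delta\in(0,1]$, there is a family of functions on $L$ whose cardinality has logarithm
\[O\big(\delta^{-1}\log(2k)\cdot\min\{r(L),k/\delta\}\cdot\log(|L|+1)\big),\]
with the following property. For every closed $u$, some member $\tilde u$ satisfies $|u(H)-\tilde u(H)|\le2\delta$ for all configurations $H\subseteq L$ with $|H|\le k$.
\end{lemma}

\subsection{Sampling and Filling the Holes}

Consider a plan as in Lemma~\ref{lem:commit}. For a pattern $p=(A,\tau,Y)$ of this plan, let $H=A\cap S$ and $c(p)=c_j(A,\tau)+\tau$. Note that $\tau\le c(p)\le3k\tau$. For closed $u$, define
\[F_u(p)=\max\big\{u(y): y\in P(M/A),\ \supp(y)\subseteq\{e\in S:s(e)\le\tau\},\ s(y)\le c(p)\big\}.\]
This is the best fractional weight of small items that can accompany the core. By Lemma~\ref{lem:edge}, we can compute $Y^*\subseteq S$ such that
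\begin{equation}\label{eq:ystar}
(A,\tau,Y^*)\text{ is a $(j-2)$-pattern},\qquad u(H)+F_u(p)\le u(H\cup Y^*)\le1 .
\end{equation}

The central estimate, also proved in Appendix~\ref{app:sample}, is that one sample serves all closed functions.

\begin{lemma}\label{lem:sample}
There is an integer $D=O(\sqrt{kN}\log^2N)$ such that the following holds. If each bin $b$ independently draws a pattern $p_b=(A_b,\tau_b,Y_b)$ from its distribution, then with probability at least $9/10$,
\begin{equation}\label{eq:good}
\sum_{b}\big(u(H_b)+F_u(p_b)\big)\ge u(S)-u(z)-D\qquad\text{for all closed }u .
\end{equation}
\end{lemma}

Algorithm \textsf{Commit} draws such a sample. It commits each item of $\bigcup_bH_b$ to the first bin that drew it. Let $K_b'\supseteq K_b$ be the new committed sets, and let $S'=S\setminus\bigcup_bH_b$. The \emph{holes} of bin $b$ are the items of $O_b=A_b\setminus K_b'$. If $\sum_b|O_b|>h/2$, the algorithm starts again. Otherwise, it computes new distributions by the ellipsoid method, as described next.

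\begin{proof}[Proof of Lemma~\ref{lem:commit}]
Suppose an item belongs to $\mu\le1$ of the sets $H_b$ in expectation. By independence, it creates at most $\mu-(1-\mathrm e^{-\mu})\le\mu/\mathrm e$ holes in expectation. Thus $\sum_b|O_b|\le h/2$ and~\eqref{eq:good} hold together with probability at least $1-2/\mathrm e-1/10>0.16$. Assume that both hold.

Call a $(j-2)$-pattern $(K_b'\cup H_b',\tau_b,Y_b')$ \emph{admissible} for bin $b$ if $H_b'\cup Y_b'\subseteq S'$ and $|H_b'|\le|O_b|$. Let $V$ be the set of vectors
\[\sum_b\one_{H_b'\cup Y_b'}+(q+D)z',\]
with one admissible pattern per bin and a vertex $z'$ of $\cT$ supported on $S'$. We claim that, for any $w\ge0$ on $S'$, we can compute $v\in V$ with $w(v)\ge w(S')$.

For $w=0$, take all $H_b'$ and $Y_b'$ empty and $z'=0$. Otherwise scale $w$ so that $\|w\|=1$, extend it by zero to $S$, and take its closure $u$. By Lemma~\ref{lem:replace}, $u$ is closed and $u(z)\le q$. Obtain $Y_b^*$ from~\eqref{eq:ystar}. Since $\sum_bu(H_b)=\sum_bu(O_b)+u(S\setminus S')$, inequality~\eqref{eq:good} gives
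\[\sum_bu(O_b\cup Y_b^*)\ge u(S')-q-D\ge w(S')-q-D .\]
Apply Lemma~\ref{lem:replace} with $K=K_b'$ and $B=O_b\cup Y_b^*$. Its hypothesis holds because the plan is small-core or low-rank. The sets $H_b'=\pi^{-1}(O_b)$ and $Y_b'=\pi^{-1}(Y_b^*)$ define an admissible pattern with $w(H_b'\cup Y_b')\ge u(O_b\cup Y_b^*)$. Choosing $z'$ with $w(z')=1$ proves the claim.

The claim shows that the system
\[w\ge0,\qquad w(v)\le w(S')-1\quad\forall v\in V\]
is infeasible, and it provides a separation oracle. The vectors in $V$ have encoding length polynomial in the original input. The ellipsoid method therefore finds an infeasible subsystem with polynomially many constraints. By Farkas' lemma, a convex combination of the corresponding vectors dominates $\one_{S'}$, and linear programming finds one.

This combination gives a distribution over admissible patterns for each bin, and a reserve in $(q+D)\cT$. After trimming, we have a plan with the sets $S',K_1',\dots,K_N'$. Its open mass is at most $\sum_b|O_b|\le\lfloor h/2\rfloor$. Bin $b$ uses only the threshold $\tau_b$, and its cores have at most $|A_b|$ items, so the kind of the plan is preserved.

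We need not test~\eqref{eq:good}. The algorithm starts again whenever a computed vector $v$ fails to satisfy $w(v)\ge w(S')$. The expected number of attempts is constant.
\end{proof}

\section{Algorithm \textsf{Cut}}\label{sec:cut}

Consider a plan as in Lemma~\ref{lem:cut}. We treat the reserve as bin $0$, with $M_0=M^{(q)}|S$, $y_0=z$ and $c_0=q$. For $b\in[N]$, let $M_b$ be the restriction of $M/K_b$ to $\{e\in S:s(e)\le\tau_b\}$. Let $y_b=\E[\one_{Y_b}]$ and $c_b=1-s(K_b)-\tau_b$. Then
\begin{equation}\label{eq:assign}
y_b\in P(M_b),\quad s(y_b)\le c_b\quad(0\le b\le N),\qquad\sum_{b=0}^Ny_b=\one_S .
\end{equation}
Put $N'=N+1$. An item is \emph{fractional} if one of its coordinates is fractional. Such an item has a positive coordinate in some bin $b\ge1$, so its size is at most $1/k$.

The algorithm maintains~\eqref{eq:assign} and never changes an integral coordinate. It \emph{deletes} some fractional items from $S$ and \emph{marks} others. An item is \emph{active} if it is fractional and unmarked.

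\paragraph{The structure of a vertex.}
Let $y$ be a vertex of~\eqref{eq:assign}, and take a chain as in (F4) for each $y_b$. The fractional coordinates of $y_b$ within one difference $U_i\setminus U_{i-1}$ form a \emph{piece}, if there are any. Their sum is an integer, so a piece has at least two coordinates.

Form a bipartite graph whose edge set $E$ is the set of fractional coordinates. An edge joins its item to its piece. If the coordinate belongs to no piece, the edge joins its item to a new leaf. All items and pieces in this graph have degree at least two. Since $y$ is a vertex,
\[|E|\le\#\text{pieces}+\#\text{fractional items}+N' .\]
Counting degrees gives
\[\#\text{leaves}+\sum_{\text{other nodes }\nu}(\deg\nu-2)\le2N' .\]
Call a node \emph{special} if its degree is not two. There are at most $2N'$ special nodes, and their total degree is at most $6N'$.

The edges decompose into \emph{threads}. A thread is either a path with special ends, possibly equal, and no special interior node, or a cycle with no special node. The two edges at a nonspecial node have values summing to one. Hence the values along a thread alternate between some $\alpha$ and $1-\alpha$.

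\paragraph{A pass with parameter $\ell$.}
\begin{enumerate}
\item Move to a vertex of~\eqref{eq:assign}, keeping the integral coordinates, and build the graph.
\item Along each thread, group the nonspecial active items into consecutive \emph{blocks} of exactly $\ell$ items, leaving fewer than $\ell$ over.
\item In each block, either delete one item or mark all items. The choice is specified below.
\item Break the threads at the deleted items into \emph{segments}. A segment is \emph{free} if it contains no special node, even as an end. Treat the value $\alpha\in[0,1]$ of each free segment as a variable. Keeping the $N'$ loads $s(y_b)$ fixed, move to a basic solution, in which at most $N'$ of these variables are fractional. Then set all coordinates of deleted items to zero.
\end{enumerate}

\begin{claim}\label{clm:pass}
A pass preserves~\eqref{eq:assign} and leaves at most $23N'\ell$ active items.
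\end{claim}
\begin{proof}
Consider a piece with two coordinates. In the corresponding minor of (F4), the point is a convex combination of two bases that differ only in these coordinates. Any nonnegative values with sum one are therefore allowed on them. By (F4), the changes in Step~4 keep each $y_b$ in $P(M_b)$. They also preserve the total assignment of each undeleted item, and the loads can only decrease.

A segment contains active items from at most two blocks with a deleted item, namely the blocks at its ends. It contains fewer than $\ell$ leftover items, and all other blocks are marked. Thus it contains at most $3\ell$ nonspecial active items. At most $6N'$ segments are not free, and at most $N'$ free segments stay fractional. Including the special items, at most $21N'\ell+2N'\le23N'\ell$ active items remain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Algorithm \textsf{Cut} makes passes with $\ell=k,k/2,\dots,1$.

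In the first pass, consider the vector equal to $1/k$ on the items of the blocks and zero elsewhere. It belongs to $(N/k)\cT$, since $\one_I\in m\cT$, and it sums to one on each block. By the matroid intersection theorem, it is a convex combination of transversals of the blocks that are independent in $M^{(\lceil N/k\rceil)}$. We delete such a transversal $Z_0$ of minimum size. Then $\one_{Z_0}\in\lceil N/k\rceil\cT$.

By Claim~\ref{clm:pass}, each later pass has at most $46N'$ blocks. Let
\[q'=\lceil46N'(\log k+1)/k\rceil .\]
Greedily choose a maximal set $Z'$ that is independent in $M^{(q')}$ and consists of at most one item from each block. Delete $Z'$, and mark all items of the blocks that it misses. Since $s(Z')\le46N'/k\le q'$, we have $\one_{Z'}\in q'\cT$.

We bound the rank of the newly marked items. Call $U\subseteq Z'$ \emph{full} if $|U|=q'r(U)$. By submodularity, the union $U^*$ of all full sets is full. For a newly marked item $e$, maximality and (F1) give $U\subseteq Z'$ with
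\[|U|+1>q'r(U+e)\ge q'r(U)\ge|U| .\]
So $U$ is full and spans $e$. The newly marked items therefore have rank at most $r(U^*)\le46N'/q'\le k/(\log k+1)$.

After the last pass, at most $23N'$ active items remain. Apply the greedy step once more, with each of them as its own block, and zero the coordinates of the deleted items. There have been $\log k+1$ greedy steps in total. All remaining fractional items are marked, so they form a set $S^*$ of rank at most $k$.

Let $Z$ consist of the deleted items and the items wholly assigned to bin $0$. Then
\[\one_Z\in\big(q+\lceil N/k\rceil+(\log k+1)q'\big)\cT,\]
as required. For $b\in[N]$, Lemma~\ref{lem:edge} expresses $y_b$ as the mean of a random independent set $W_b$ of $M_b$ with $s(W_b)\le c_b+\tau_b$. The set $K_b\cup W_b$ is a configuration, so $(K_b\cup W_b,0,\emptyset)$ is a pattern of every level. The set $W_b$ always contains the items wholly assigned to $b$, and we commit these to $b$. These distributions, the set $S^*$, and the restriction of $y_0$ to $S^*$ form the required low-rank plan.
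\end{proof}

\section{A Lower Bound for Oracle Algorithms}\label{sec:lower}

As in~\cite{DKS24}, we hide bases among many sets of equal size. Taking parallel copies of the items turns a small loss per bin into a large additive error.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose the algorithm makes at most $n^c$ queries on the instances below, where $c\ge1$. Let $a$ be a large even integer, and put $\beta=a(2a+1)/2$ and $p=2^{\lfloor a/(4c)\rfloor}$. Let $\mathcal F$ be the family of $a$-subsets of $[2a]$ whose elements sum to $\beta$.

The family $\mathcal F$ is closed under complement. It contains every union of $a/2$ of the pairs $\{i,2a+1-i\}$, so $|\mathcal F|\ge2^{a/2}$. No two of its members differ by a single exchange. Consequently, for any $\mathcal F'\subseteq\mathcal F$, the $a$-sets outside $\mathcal F'$ are the bases of a sparse paving matroid.

Replace each element $i$ by $p$ parallel items of size $i/\beta$, so that $n=2ap$. Let $M_0$ be the matroid obtained from $\mathcal F'=\mathcal F$. For $F\in\mathcal F$, let $M_F$ be obtained from $\mathcal F'=\mathcal F\setminus\{F,[2a]\setminus F\}$.

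The total size is $2p$. With $M_F$, we can use $p$ bins of type $F$ and $p$ of its complement, so $\OPT=2p$. With $M_0$, every configuration satisfies $|C|+\beta s(C)\le a+\beta-1$, whereas $|I|+\beta s(I)=2p(a+\beta)$. As $a+\beta\le2a^2$, every packing for $M_0$ has at least $2p+p/a^2$ bins.

Run the algorithm on $M_0$, and count its at most $n$ output bins as extra queries. Each query distinguishes $M_0$ from $M_F$ for at most two sets $F$. For large $a$ we have $n^c+n\le2(2a)^c2^{a/4}\le|\mathcal F|/4$. Hence there is an $F$ for which, with probability at least $1/2$, no query distinguishes the two matroids.

On $M_F$, this event and the success of the algorithm occur together with probability at least $1/6$. The output is then also a packing for $M_0$. Its error is at least $p/a^2=\Omega(\OPT/(c^2\log^2\OPT))$, a contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}

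We have shown that the configuration-LP can be rounded with a polynomially small relative loss for every matroid. In the oracle model, the obstacle to a comparable algorithm is solving the LP. Any class of matroids with an FPTAS for pricing inherits the error $\tilde O(\OPT^{2/3})$.

Two gaps remain in our results. First, Theorems~\ref{thm:alg} and~\ref{thm:lower} differ by about a factor of $\log\OPT$. By the proof of Theorem~\ref{thm:alg}, pricing in time $2^{\tilde O(1/\sqrt\eps)}$ times a polynomial would close this gap up to $\log\log\OPT$ factors, with no change to the rounding. Second, we have no evidence that the exponent $2/3$ is necessary. Theorem~\ref{thm:few} suggests that the integrality gap may be polylogarithmic for all matroids, but we have not removed the factor $d$ from that theorem.

\appendix

\section{Omitted Proofs of Section~\ref{sec:commit}}\label{app:sample}

For $\delta\in(0,1]$, the \emph{grid} consists of the numbers $t_i=((1+\delta)^i-1)/k$, from $t_0=0$ up to the first one that is at least $1$. It has $O(\delta^{-1}\log(2k))$ points, and
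\begin{equation}\label{eq:grid}
t_{i+1}-t_i=\delta(t_i+1/k).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Let $R=\lceil4k/\delta\rceil$. For each grid point $t_i$, build a basis of $\{f\in L:u(f)\ge t_i\}$ greedily in increasing order of the items, stopping early if it reaches $R$ items. Call the result $B_i$. For $e\in L$, let $\tilde u(e)$ be the largest $t_i$ such that $\{f\in B_i:f\le e\}$ spans $e$ or has $R$ items. The sets $B_i$ determine $\tilde u$, which gives the bound on the family.

The condition on $t_i$ holds whenever $u(e)\ge t_i$. Conversely, by~\eqref{eq:closed}, it implies $u(e)\ge t_i-4/R\ge t_i-\delta/k$. With~\eqref{eq:grid}, we get $|u(e)-\tilde u(e)|\le\delta(u(e)+1/k)$. Summing over $H$ gives at most $2\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
We compare the sample with an independent second sample $p_b'=(A_b',\tau_b',Y_b')$, $b\in[N]$. The main task is to replace $F_u$ by a quantity whose description length does not depend on $n$.

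\medskip\noindent\textbf{Step 1: isolating the items that interact with the cores.}
Let $L$ be the union of the $2N$ sampled cores. In each of the $2N$ patterns $(A,\tau,Y)$, drop each item of $Y$ independently with probability $1/N$, and call the result $Y^-$. Say that $e\in Y$ is \emph{redundant} in this pattern if $Y^--e$ spans $e$ in $M/L$. Let $X$ be the set of items that are redundant and not dropped in at least one pattern.

For a low-rank plan, all sets $Y$ are empty, so $X=\emptyset$. For a small-core plan, $|L|\le2Nk$. Condition on the patterns, and consider one of them. Its dropped redundant items are spanned by $Y^-$ in $M/L$, so their number is at most $|Y|-r(Y\mid L)\le|L|$. Whether an item is redundant is independent of whether it is dropped. The expected number of redundant items in the pattern is therefore at most $N|L|$. In both cases,
\begin{equation}\label{eq:X}
\E|X|\le4N^3k .
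\end{equation}

\noindent\textbf{Step 2: a substitute for $F_u$.}
For $A\subseteq L$ and $U\subseteq S$, define
\[\rho_A(U)=r(U\mid L)+r(U\cap X\mid A)-r(U\cap X\mid L).\]
By submodularity, $W\mapsto r(W\mid A)-r(W\mid L)$ is nonnegative and nondecreasing. Hence so is $\rho_A$, and $\rho_A(U)\le r(U\mid A)$.

For a sampled pattern $(A,\tau,Y)$, let $W_0=Y^-\cap U\cap X$ and $W_1=(Y^-\cap U)\setminus X$. The items of $W_1$ are coloops of $(M/L)|Y^-$, so $r(U\mid L)\ge|W_1|+r(W_0\mid L)$. Monotonicity and $r(W_0\mid A)=|W_0|$ give
\[r(U\cap X\mid A)-r(U\cap X\mid L)\ge|W_0|-r(W_0\mid L).\]
We conclude that
\begin{equation}\label{eq:rho}
|Y^-\cap U|\le\rho_A(U)\le r(U\mid A).
\end{equation}

Fix a closed $u$. For $\theta\ge0$, $\tau>0$ and $e\in S$, let
\[v_{\theta,\tau}(e)=\begin{cases}\max\{0,\,u(e)-\theta s(e)/\tau\}&s(e)\le\tau,\\0&\text{otherwise.}\end{cases}\]
This is nonincreasing in $\theta$ and nondecreasing in $\tau$. Write $U_t=\{e\in S:v_{\theta,\tau}(e)>t\}$. For a sampled pattern $p=(A,\tau,Y)$ with $\tau>0$, Lagrangian duality and (F2) give
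\[F_u(p)=\min_{\theta\ge0}\Big(\theta\,\frac{c(p)}{\tau}+\int_0^\infty r(U_t\mid A)\,dt\Big).\]
Define $G_u(p)$ by the same formula, with $\rho_A(U_t)$ in place of $r(U_t\mid A)$. If $\tau=0$, set $G_u(p)=0$. For every $\theta\ge0$ we have $u(Y^-)\le\theta c(p)/\tau+\int_0^\infty|Y^-\cap U_t|\,dt$. Thus~\eqref{eq:rho} and~\eqref{eq:ystar} imply
\begin{equation}\label{eq:sandwich}
u(Y^-)\le G_u(p)\le F_u(p),\qquad \psi_u(p):=u(A\cap S)+G_u(p)\in[0,1].
\end{equation}

\noindent\textbf{Step 3: describing $\psi_u$.}
Fix both samples and all sets $Y^-$, and let $\Lambda=\log(N+|X|)$. We show that, for $1/(2N)\le\delta\le1$, a description of
\begin{equation}\label{eq:bits}
O(k\Lambda^2/\delta^2)\text{ bits}
\end{equation}
determines $\psi_u$ on all $2N$ patterns to within $9\delta$. Since $|L\cap S|\le2Nk$, Lemma~\ref{lem:net} handles the term $u(A\cap S)$ with error $2\delta$. It remains to describe $G_u$ with error $7\delta$. We may assume that the plan is small-core, since otherwise $G_u=0$.

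Write $\int_0^\infty\rho_A(U_t)\,dt=g(\theta,\tau)-\gamma_A(\theta,\tau)$, where
\[g(\theta,\tau)=\int_0^\infty\rho_\emptyset(U_t)\,dt,\qquad \gamma_A(\theta,\tau)=\int_0^\infty\kappa(U_t\cap X,A)\,dt .\]
The function $g$ is nonincreasing in $\theta$ and nondecreasing in $\tau$. Also, $\gamma_A\le\int_0^\infty\min\{k,r(U_t)\}\,dt$. By (F2), this integral is the $v_{\theta,\tau}$-weight of an independent set of at most $k$ items, each of size at most $\tau\le1/k$. Such a set is a configuration, so $\gamma_A\le1$.

Call $(\theta,\tau)$ \emph{relevant} if $\theta$ is a grid point, $\tau$ is a positive sampled threshold, and $g(\theta,\tau)\le2$. Let $\theta^*$ attain the minimum defining $G_u(p)\le1$. Then $\theta^*\le\theta^*c(p)/\tau\le1$ and $g(\theta^*,\tau)\le2$. Round $\theta^*$ up to the grid. The resulting pair is relevant, and the integral does not increase. By~\eqref{eq:grid}, the linear term grows by at most
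\[\delta(\theta^*+1/k)\,c(p)/\tau\le4\delta .\]
It therefore suffices to describe the relevant pairs, the values of $g$ on them to within $\delta$, and the values of $\gamma_A$ on them to within $2\delta$.

Fix a grid point $\theta$. The relevant thresholds form an initial segment of the at most $2N$ positive sampled thresholds. On this segment, $g$ is nondecreasing and at most $2$. So $O(1/\delta)$ breakpoints describe the segment and the values of $g$ to within $\delta$.

For $\gamma_A$, put $\eta=\delta/k$. Let $\bar u$ be $u$ rounded down to multiples of $\eta$. Define $\bar v_\tau$ like $v_{\theta,\tau}$, using $\bar u$, so that $\bar v_\tau\le v_{\theta,\tau}\le\bar v_\tau+\eta$. For $Z\subseteq X$, let $\omega(Z,\tau)$ be the maximum $\bar v_\tau$-weight of an independent subset of $Z$. This is nondecreasing in both arguments. Since $\rho_\emptyset(U)\ge r(U\cap X)$, we have $\omega(Z,\tau)\le g(\theta,\tau)$.

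Start with $Z=\emptyset$ and scan the relevant thresholds in increasing order. At each threshold $\tau$, keep adding items of $X$ to $Z$ as long as an addition raises $\omega(Z,\tau)$ by at least $\eta$. At the end, $|Z|\le2/\eta$. For a relevant $\tau$, put $Z_t=\{f\in Z:\bar v_\tau(f)>t\}$. We claim that, for all $t\ge0$,
\[Z_t\subseteq U_t\cap X\qquad\text{and}\qquad U_{t+2\eta}\cap X\subseteq\spn(Z_t).\]
The first inclusion is clear. For the second, consider the moment when the scan leaves $\tau$. An item $e\in U_{t+2\eta}\cap X$ has $\bar v_\tau(e)>t+\eta$. If $e\notin\spn(Z_t)$, then $e\notin\spn(Z_{t'})$ for all $t'\in[t,t+\eta]$. By (F2), adding $e$ would raise $\omega$ by at least $\eta$, a contradiction. Later additions to $Z$ preserve the inclusion.

Since $\kappa(\cdot,A)\le k$, the two inclusions give
\[\gamma_A(\theta,\tau)-2\eta k\le\int_0^\infty\kappa(Z_t,A)\,dt\le\gamma_A(\theta,\tau).\]
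Thus $Z$ and the values of $\bar u$ on $Z$ determine $\gamma_A$ to within $2\delta$, for all sampled cores and all relevant $\tau$. This takes $O(k\Lambda/\delta)$ bits. Summing over the grid proves~\eqref{eq:bits}.

\medskip\noindent\textbf{Step 4: symmetrization and chaining.}
Let
\[\Xi=\sup_{u\text{ closed}}\Big(u(S)-u(z)-\sum_b\big(u(H_b)+F_u(p_b)\big)\Big).\]
Taking $u=0$ shows that $\Xi\ge0$. For fixed $u$, the definition of a plan and the bound $u(Y_b')\le1$ give
\[u(S)-u(z)\le1+\E\sum_b\big(u(A_b'\cap S)+u((Y_b')^-)\big).\]
Move this expectation outside the supremum, and apply~\eqref{eq:sandwich}. We obtain
\[\E\,\Xi\le1+\E\sup_u\sum_b\big(\psi_u(p_b')-\psi_u(p_b)\big).\]
Exchanging the two patterns of a bin, together with their sets $Y^-$, changes neither the joint distribution nor the sets $L$ and $X$. We may therefore multiply the $b$-th summand by an independent uniform sign $\sigma_b$.

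Condition on everything except the signs. Let $\xi(u)\in[-1,1]^N$ be the vector of summands. For $1\le i\le\lceil\log N\rceil$, let $\xi^i(u)$ be its approximation from Step~3 with $\delta=2^{-i}$, and let $\xi^0(u)=0$. The increments $\xi^i(u)-\xi^{i-1}(u)$ have entries $O(2^{-i})$, and they range over a set of $2^{O(4^ik\Lambda^2)}$ vectors.

For a finite set $\mathcal V\subseteq[-a,a]^N$, the standard exponential moment bound gives
\[\E\max_{\xi\in\mathcal V}\langle\sigma,\xi\rangle\le a\sqrt{2N\ln|\mathcal V|}.\]
Each $i$ thus contributes $O(\Lambda\sqrt{kN})$, and the error of the last approximation contributes $O(1)$. By~\eqref{eq:X} and concavity, $\E\Lambda=O(\log N)$. Hence $\E\,\Xi=O(\sqrt{kN}\log^2N)$, and Markov's inequality completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:few}}\label{app:few}

Truncate $M$ to rank at most $d$, which does not change the configurations. We use closed functions on $I$ with $k=d$. For $S\subseteq I$, let $\LP(S)$ be the value of~\eqref{eq:LP} for the items of $S$. Extend an optimal dual solution by zero and apply Lemma~\ref{lem:replace}. This shows that
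\[\LP(S)=\max_{u\text{ closed}}u(S).\]
For closed $u$, define the \emph{slack} of a configuration by $\ell_u(C)=1-u(C)\in[0,1]$.

A \emph{phase} starts with a set $S_0$ such that $\mu=\LP(S_0)\ge64$, and has $T=\lfloor\mu/32\rfloor$ steps. In step $t$, take an optimal LP solution $x$ for $S_{t-1}$ that covers each item exactly once. Draw $C_t$ with probability proportional to $x_{C_t}$, use it as a bin, and put $S_t=S_{t-1}\setminus C_t$. The quantity $\Phi_t=t+\LP(S_t)$ is nondecreasing, so $\LP(S_t)\ge\mu/2$. Write $\E_t$ and $\Pr_t$ for expectation and probability under the distribution used in step $t$.

\begin{claim}
There is $\Delta=O(d\log(2d)\log^2(n+1))$ such that, with positive probability, all closed $u$ satisfy
\[\sum_t\ell_u(C_t)\le8\sum_t\E_t[\ell_u]+\Delta .\]
\end{claim}
\begin{proof}
Let $\delta$ range over $1,1/2,\dots,2^{-\lceil\log\mu\rceil}$. Apply Lemma~\ref{lem:net} with $L=I$ and accuracy parameter $\delta/8$. For each member $\tilde u$ of the family, form the set of configurations $\mathcal A=\{C:1-\tilde u(C)\ge3\delta/4\}$. For every closed $u$, one of these sets satisfies
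\[\{C:\ell_u(C)\ge\delta\}\subseteq\mathcal A\subseteq\{C:\ell_u(C)\ge\delta/2\}.\]
For fixed $\mathcal A$, the variable $\exp\big(\sum_t(\one[C_t\in\mathcal A]-2\Pr_t[\mathcal A])\big)$ has expectation at most $1$, since $1+(\mathrm e-1)p\le\mathrm e^{2p}$. By Markov's inequality and a union bound, with positive probability all $\delta$ and all the corresponding $\mathcal A$ satisfy
\[\sum_t\one[C_t\in\mathcal A]\le2\sum_t\Pr\nolimits_t[\mathcal A]+O\big(d\log(2d)\log(n+1)/\delta\big).\]
Multiply by $\delta$ and sum over $\delta$. The claim follows because, for $\ell\in[0,1]$,
\[\ell\le\frac1\mu+\sum_\delta\delta\,\one[\ell\ge\delta]\qquad\text{and}\qquad\sum_\delta\delta\,\one[\ell\ge\delta/2]\le4\ell .\qedhere\]
\end{proof}

Fix an outcome as in the claim. Choose a closed $u$ with $u(S_T)=\LP(S_T)$, and let
\[\Gamma=\sum_t\ell_u(C_t)=\Phi_T-u(S_0)\ge\Phi_T-\Phi_0 .\]
The quantity $t+u(S_t)$ is also nondecreasing. Hence
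\[\E_t[\ell_u]=\frac{\LP(S_{t-1})-u(S_{t-1})}{\LP(S_{t-1})}\le\frac{\Phi_T-u(S_0)}{\mu/2}=\frac{2\Gamma}{\mu}.\]
The claim gives $\Gamma\le\Gamma/2+\Delta$. Therefore $\LP(S_T)\le\mu-T+2\Delta$.

Repeat phases while $\mu\ge64(2\Delta+1)$. Each phase reduces the LP value to at most $63\mu/64$, and raises the sum of the LP value and the number of bins used by at most $2\Delta$. There are $O(\log(n+1))$ phases. Lemma~\ref{lem:cheap} packs the remaining items in $O(\Delta)$ bins. Thus $\OPT\le\LP+O(\Delta\log(n+1))$, and the theorem follows from $n\le d\cdot\LP$. \qed

\end{document}
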